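\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sg}{\mathcal S}
\newcommand{\MM}{\mathbf M}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Optimal Harnack constants]{Harnack inequality with optimal constants for degenerate elliptic equations with Lorentz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Harnack inequality for elliptic equations that hold only where the gradient is large, with drift in any Lorentz space $L^{n,q}$, $q<\infty$. The constants have optimal growth, and the one multiplying the infimum depends only on a supercritical norm of the drift.
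\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge 2$, and let
$$Lu=a^{ij}(x)u_{ij}+b^i(x)u_i,\qquad \lambda I\le a^{ij}(x)\le\Lambda I,$$
be an operator with measurable coefficients in $B_1\subset\mathbb R^n$. Constants depending only on $n,\lambda,\Lambda$ are called universal. We measure the drift in the Lorentz norms
$$\|b\|_{n,q}^q=\int_0^\infty\big(s^{1/n}b^*(s)\big)^q\,\frac{ds}{s},\qquad \|b\|_{n,\infty}=\sup_{s>0}s^{1/n}b^*(s),$$
where $b^*$ is the decreasing rearrangement of $|b|$. These norms are all scale invariant for the equation. The spaces $L^{n,q}$ increase with $q$, and $L^{n,n}=L^n$.

\begin{defn}
Let $\gamma\ge0$, and let $u$ be continuous with $D^2u\in L^{n,q_0}_{\rm loc}(B_1)$ for some $q_0<\infty$ (for instance, $u\in W^{2,n}(B_1)$). We write $L_\gamma u=f$ if $Lu=f$ almost everywhere in $\{|\nabla u|>\gamma\}$.
\end{defn}

The Harnack inequality for this class is due to Imbert and Silvestre \cite{IS} for bounded $b$, and to Mooney \cite{M} for $b\in L^n$. In \cite{M} the constant is an unspecified function of $\|b\|_{L^n}$ and $\gamma$. Phan \cite{Ph} has recently allowed a larger set of exceptional gradients, for bounded drift.

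More is known when $\gamma=0$. The case $b\in L^n$ is Safonov's theorem \cite{Saf}. Dong and Krylov \cite{DK} and Krylov \cite{K} treat drifts that are small in a critical Morrey norm. Sirakov and Souplet \cite{SS} obtain sharp exponential constants in terms of subcritical norms. For equations in divergence form, Sakellaris \cite{Sak} allows $b\in L^{n,q}$.

Our main theorem reaches the whole Lorentz scale and separates two effects of the drift.

\begin{thm}\label{Main}
There is a universal exponent $p\in(n-1,n)$ with the following property. Let $1\le q<\infty$, $b\in L^{n,q}(B_1)$ and $f\in L^{n,\infty}(B_1)$. If $u\ge0$ and $L_\gamma u=f$ in $B_1$, then
\begin{equation}\label{MainIneq}
\sup_{B_{1/2}}u\le e^{C(1+\|b\|_{L^p(B_1)})}\inf_{B_{1/2}}u+e^{C(1+\|b\|_{n,q}^q)}\big(\gamma+\|f\|_{n,\infty}\big),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,q$.
\end{thm}

The growth of both exponentials is optimal, and the theorem is false for $q=\infty$ (Section \ref{Examples}). In the setting of \cite{M}, with $u(0)=1$, $f=0$ and $S=\|b\|_{L^n}$, we get
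$$\sup_{B_{1/2}}u\le e^{C(1+S)}+e^{C(1+S^n)}\gamma.$$

Theorem \ref{Main} follows from a statement that only counts the scales at which the drift is not small. Extend functions by zero outside their domains, and for $k\ge0$ put
$$\beta_k(b)=\sup_{x}\,2^{-k}\Big(\frac1{|B_{2^{-k}}|}\int_{B_{2^{-k}}(x)}|b|^p\Big)^{1/p},\qquad \Sigma(b)=\sum_{k:\ \beta_k(b)>\eta}\beta_k(b).$$

\begin{thm}\label{General}
There are universal $p\in(n-1,n)$ and $\eta,\alpha_0,C>0$ with the following property. Assume that $L_\gamma u=f$ in $B_1$ and $\Sigma(b)<\infty$, and let
$$\Gamma=e^{C(1+\Sigma(b))}\big(\gamma+\sup_k\beta_k(f)\big).$$
\begin{enumerate}
\item If $u\ge0$, then $\sup_{B_{1/2}}u\le e^{C(1+\|b\|_{L^p(B_1)})}\inf_{B_{1/2}}u+\Gamma$.
\item $\|u\|_{C^{\alpha_0}(B_{1/2})}\le e^{C(1+\Sigma(b))}\|u\|_{L^\infty(B_1)}+\Gamma$.
\end{enumerate}
\end{thm}

We will see that $\Sigma(b)\le C_q\|b\|_{n,q}^q$. Drifts with small Morrey norm $\sup_k\beta_k(b)$ have $\Sigma(b)=0$. Note that the H\"older exponent does not depend on the drift.

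There are two main difficulties. The proofs in \cite{M} integrate $|b|^n$ over contact sets, and this integral is not controlled here. Also, a norm below $L^n$ grows under rescaling, so even a drift that is small in $L^p$ can be large in small balls. We handle both with a descent through scales (Proposition \ref{Touch}). At each step we correct the test function and pass to a smaller ball. If the drift has become too large there, an explicit barrier forces $u$ to have a steep local minimum. Such minima are in turn excluded by induction on scales (Proposition \ref{MaxPrinciple}).

We borrow from \cite{IS} the idea of sliding a cusp whose vertex is placed where $u$ is large. Combining the maximum principle with regions of small drift goes back to \cite{Saf} and is used in \cite{M}. Choosing good spheres to gain one dimension is an idea used for other equations in \cite{BS} and \cite{AD}; see also \cite{Bo}. The final argument is a variant of the classical one of Landis and Krylov--Safonov.

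\begin{rem}
When $\gamma=0$ and $f=0$, the Harnack constant depends only on $\|b\|_{L^p}$ with $p<n$, although a critical condition is needed qualitatively. To our knowledge this is new even for smooth coefficients. It is consistent with the counterexample $u=|x|^2$, $|b|\sim1/|x|$ of \cite{M}, which violates the maximum principle and has $\Sigma(b)=\infty$.
\end{rem}

\begin{rem}
We do not find the smallest possible $p$. We show that
\begin{equation}\label{Necessary}
p\ge\max\Big\{n-1,\ \frac{n\Lambda}{\Lambda+(n-1)\lambda}\Big\}
\end{equation}
is necessary. Thus no $p<n$ works for all ellipticity ratios. It is natural to ask whether the threshold is the larger of $n-1$ and the sharp ABP exponent found in \cite{CTW}.
\end{rem}

Section 2 contains notation and the results we quote. Section 3 is the descent argument. We deduce a measure estimate in Section 4, doubling estimates in Section 5, and a maximum principle in Section 6. The theorems are proved in Section 7, and Section 8 contains the examples.

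\section{Preliminaries}
Let $\PP(X)=\min\{\operatorname{tr}(aX):\lambda I\le a\le\Lambda I\}$ be the minimal Pucci operator, and write $\PP u=\PP(D^2u)$. It is monotone and superadditive. We denote by $\MM$ the centered Hardy--Littlewood maximal operator. The letters $c,C$ stand for positive universal constants. Until the proofs of the theorems we work with smooth functions, and $b$ is a scalar.

\begin{defn}
Let $\Omega$ be a ball, $\gamma>0$ and $0\le b\in C(\overline\Omega)$. We write $u\in\Sg_\gamma(b)$ if $u\in C^2(\overline\Omega)$ and
$$\PP u\le b|\nabla u|\quad\text{wherever }|\nabla u|>\gamma.$$
For a ball $B$ of radius $r$ we set $\beta(B)=r\big(|B|^{-1}\int_Bb^p\big)^{1/p}$.
\end{defn}

\begin{defn}
The failure of the minimum principle is measured by
$$\omega(u;\varrho)=\sup\Big\{\frac{\min_{\partial D}u-\min_{\overline D}u}{\diam D}:\ D\subset\subset\Omega\text{ open},\ 0<\diam D\le\varrho\Big\}.$$
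We write $\omega(u)=\omega(u;\infty)$.
\end{defn}

\begin{rem}[{\bf Scaling}]\label{Scaling}
If $u\in\Sg_\gamma(b)$ and $\tilde u(x)=u(z+rx)/(Kr)$, then $\tilde u\in\Sg_{\gamma/K}(\tilde b)$ with $\tilde b(x)=rb(z+rx)$. Corresponding balls have the same value of $\beta$, and $\omega(\tilde u;\varrho)=\omega(u;r\varrho)/K$.
\end{rem}

Fix
$$\epsilon=\frac{\lambda}{2\Lambda},\qquad\alpha=\frac\epsilon8,\qquad m=\frac n{1-\alpha}.$$
We quote the following facts. For $g\in C_c^\infty(B_2)$, the problem $\PP w=g$ in $B_2$, $w=0$ on $\partial B_2$, has a solution $w\in C^2(B_2)\cap C(\overline{B_2})$. For some universal $p_0\in(n/2,n)$ it satisfies
\begin{equation}\label{Corrector}
\|w\|_{L^\infty(B_2)}\le C\|g\|_{L^{p_0}},\qquad \|w\|_{C^{1,\alpha}(B_1)}\le C\|g\|_{L^m}.
\end{equation}
The first bound is the improved ABP estimate of Fabes and Stroock (\cite{FS}, \cite{Es}). The regularity and the second bound come from the $C^{2,\alpha}$ and $W^{2,m}$ estimates for concave equations (\cite{CC}, Chapters 6--8) and Morrey's embedding.

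\begin{lem}\label{Spheres}
Let $0\le g\in L^1(\mathbb R^n)$, $x_0\in\mathbb R^n$, and let $J\subset(0,\infty)$ be an interval of length $1/8$. There is a set $T\subset J$ with $|T|\ge1/16$ such that
$$\int_{B_d(x)}g\le Cd\,\|g\|_{L^1}\qquad\text{for all }t\in T,\ x\in\partial B_t(x_0),\ d>0.$$
\end{lem}
\begin{proof}
Let $G(t)=\int_{\partial B_t(x_0)}g$. The left side is at most $\int_{t-d}^{t+d}G\le2d\,\MM G(t)$. Now apply the weak type inequality on the line.
\end{proof}

\section{Touching Estimate}
Here we show that a strict subsolution cannot touch $u$ from below if the drift is small in $L^p$ at one scale and $u$ has no steep local minima. Call $\psi\in C^2(\overline{B_r(z)})$ \emph{flat with slope $\sigma$} if
$$\sigma=\min|\nabla\psi|>0\qquad\text{and}\qquad r^\alpha[\nabla\psi]_{C^\alpha(B_r(z))}\le\frac\sigma{100}.$$

\begin{prop}[{\bf Touching Estimate}]\label{Touch}
There are universal $p\in[n-\frac14,n)$ and $\eta_0>0$ such that the following holds. Let $u\in\Sg_\gamma(b)$ in $B=B_r(z)$, with $\omega(u;r/2)\le20\gamma$. Let $\psi$ be flat in $B$ with slope $\sigma\ge2\gamma$, and assume that $u-\psi$ attains its minimum over $\overline B$ at $z$. If $0<\theta\le1$ and $\beta(B)\le\eta_0\theta$, then there is $x\in\overline B$ with
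$$u(x)\le u(z)+\sigma r\qquad\text{and}\qquad\PP\psi(x)<\theta\sigma/r.$$
\end{prop}

The strategy is to move a counterexample to smaller and smaller balls in which the drift is larger and larger. The slope of the test function must stay above $\gamma$ along the way. Usually $\beta$ drops from one ball to the next, and then we can afford to lose some slope. The exceptional balls cluster near a single point. At that point we add a barrier, which either increases the slope or produces a steep minimum of $u$.

\begin{lem}\label{Barrier}
For a unit vector $e$ and $0<\rho\le1$, let
$$R=\sqrt{\rho^2+|x|^2},\qquad V_e(x)=\rho^\epsilon(R+e\cdot x)^{1-\epsilon}.$$
Then $\PP V_e\ge0$, $|\nabla V_e|\le2$ and $|D^2V_e|\le C/\rho$ in $\mathbb R^n$. Moreover $0\le V_e\le C\rho^\epsilon$ in $B_2$, and $e\cdot\nabla V_e\ge1/7$ in $\overline{B_\rho}$.
\end{lem}
\begin{proof}
Let $N=R+e\cdot x$. Then $\rho^2/(2R)\le N\le2R$, $0\le D^2N\le I/R$, $\Delta N\ge(n-1)/R$, $|\nabla N|^2\le2N/R$ and $e\cdot\nabla N=N/R$. From
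$$D^2V_e=(1-\epsilon)\rho^\epsilon N^{-\epsilon}\big(D^2N-\epsilon N^{-1}\nabla N\otimes\nabla N\big)$$
and $(n-1)\lambda\ge2\epsilon\Lambda$ we get $\PP V_e\ge0$. We also get $|D^2V_e|\le C(R/\rho)^\epsilon/R\le C/\rho$. Since $\epsilon\le1/2$,
$$|\nabla V_e|\le\sqrt2\,(\rho/R)^\epsilon(N/R)^{1/2-\epsilon}\le2.$$
The bound on $V_e$ is clear. In $\overline{B_\rho}$ we have $N\ge(\sqrt2-1)\rho$ and $R\le\sqrt2\rho$, so
$$e\cdot\nabla V_e=(1-\epsilon)(N/\rho)^{1-\epsilon}\frac\rho R\ge\frac{\sqrt2-1}{2\sqrt2}\ge\frac17.\qedhere$$
\end{proof}

Let $M$ be a large universal constant, to be fixed in the next lemma. Set
$$A=80n,\qquad\rho=M^{-1/2},\qquad\kappa=M^{-2\alpha},\qquad\eta_*=\frac{\kappa}{3000M},$$
and choose $p\in[n-\frac14,n)$ so close to $n$ that
\begin{equation}\label{ChoiceP}
M^{n-p}\le1+10^{-4}.
\end{equation}
A \emph{configuration} consists of a ball $B=B_r(z)$, a function $\psi$ that is flat in $B$ with slope $\sigma$, and a number $t\in(0,1]$, such that:
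\begin{enumerate}
\item[(C1)] $u-\psi$ attains its minimum over $\overline B$ at $z$;
\item[(C2)] $\sigma\ge\gamma e^{At}$;
\item[(C3)] $\PP\psi\ge\kappa t\sigma/r$ in $\overline B\cap\{u\le u(z)+\sigma r\}$;
\item[(C4)] $\beta(B)\le\eta_*t$.
\end{enumerate}

\begin{lem}\label{Step}
The following holds if $M$ is large. Let $(B_r(z),\psi,t)$ be a configuration, with $u\in\Sg_\gamma(b)$ and $\omega(u;r/2)\le20\gamma$ in $B_r(z)$. Then there is a configuration $(B_{r'}(z'),\psi',t')$ with
$$B_{r'}(z')\subset B_r(z),\qquad t'/r'=Mt/r,\qquad b(z')>\eta_*t'/r'.$$
\end{lem}
\begin{proof}
By scaling we take $z=0$ and $r=\sigma=1$, so that $\gamma\le e^{-At}$. Let $e$ be the value of $\nabla\psi$ at a point where $|\nabla\psi|=1$. By flatness, $|\nabla\psi-e|\le1/50$ in $\overline{B_1}$. In this proof the constants $C$ are independent of $M$ and $p$. We write $o(1)$ for quantities that tend to $0$ as $M\to\infty$, uniformly in all the data.

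\vspace{2mm}
{\bf The set where the drift is large:}
Put $h=M\eta_*t$. Let $\mathcal F$ be the family of balls $\overline{B_\varrho(x)}$, with $|x|\le1/4$ and $0<\varrho\le1/2$, on which the average of $b^p$ equals $h^p$. By (C4) their radii satisfy $M^p\varrho^n\le1$, and hence $\varrho\le2/M$.

Let $E$ be the union of these balls and of $\overline{B_{1/4}}\cap\{b=h\}$. This set is compact because $b$ is continuous. The Vitali lemma and Chebyshev's inequality give $|E|\le CM^{-p}\le CM^{-n}$. Choose $\chi\in C_c^\infty(B_1)$ with $1_E\le\chi\le1$ and $|\operatorname{supp}\chi|\le CM^{-n}$.

Call a ball of $\mathcal F$ \emph{heavy} if $M^p\varrho^n>1/2$, and \emph{light} otherwise. A heavy ball carries more than half of $\int_{B_1}b^p$, so any two heavy balls meet. Hence there is $y\in\overline{B_{1/4}}$ such that all heavy balls lie in $B_\rho(y)$.

\vspace{2mm}
{\bf The new test function:}
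Solve $\PP w=1000\kappa tM\chi$ in $B_2$ with zero boundary data. By \eqref{Corrector},
$$\|w\|_{L^\infty}\le C\kappa tM^{1-n/p_0}=o(1)\kappa t,\qquad\|w\|_{C^{1,\alpha}(B_1)}\le C\kappa tM^\alpha=o(1)t.$$
Let $v=w-\frac{\kappa t}{4n\Lambda}|x|^2$. Then
\begin{equation}\label{vBounds}
\|v\|_{C^{1,\alpha}(B_1)}=o(1)t,\qquad\PP v\ge1000\kappa tM\chi-\kappa t/2.
\end{equation}
Fix a unit vector $e'\perp e$, and set
$$Z(x)=\begin{cases}tV_e(x-y)&\text{if }t\le1/10\quad\text{(Case I)},\\ 400\max\{V_{e'},V_{-e'}\}(x-y)&\text{if }t>1/10\quad\text{(Case II)}.\end{cases}$$
In both cases $0\le Z\le CtM^{-4\alpha}=o(1)\kappa t$ in $\overline{B_1}$.

Let $z'$ minimize $u-(\psi+v+Z)$ over $\overline{B_1}$. For $|x|\ge1/4$ the quadratic term in $v$ dominates $w$ and $Z$. So (C1) gives $|z'|<1/4$. Comparing the values at $z'$ and at $0$ then gives
\begin{equation}\label{Height}
u(z')\le u(0)+1/2.
\end{equation}
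In Case I let $\psi'=\psi+v+Z$. In Case II let $\psi'=\psi+v+400V_{\pm e'}(\cdot-y)$, where the sign is such that $\pm e'\cdot(z'-y)\ge0$. In both cases $\psi'\in C^2(\overline{B_1})$, $|\nabla\psi'|\le1000$, and $u-\psi'$ attains its minimum at $z'$. By (C3), \eqref{vBounds} and Lemma \ref{Barrier},
\begin{equation}\label{Strict}
\PP\psi'\ge\kappa t/2+1000\kappa tM\chi\qquad\text{in }\overline{B_1}\cap\{u\le u(0)+1\}.
\end{equation}

\vspace{2mm}
{\bf Lower bounds for the gradient:}
In Case I, Lemma \ref{Barrier} and \eqref{vBounds} give
\begin{equation}\label{GradI}
|\nabla\psi'|\ge1-3t>e^{-20t}\quad\text{in }\overline{B_1},\qquad|\nabla\psi'|\ge1+t/12\ge e^{t/20}\quad\text{in }\overline{B_\rho(y)}.
\end{equation}
For the second bound, take the component of $\nabla\psi'$ along $\nu=\nabla\psi/|\nabla\psi|$. Since $|\nu-e|\le1/50$, we have $\nu\cdot\nabla V_e\ge1/7-2/50\ge1/10$ there.

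In Case II, write $x=z'-y$. Then $400\nabla V_{\pm e'}(x)=\mu(x/R\pm e')$ for some $\mu>0$. The vector $e+\mu(x/R\pm e')$ has component at least $\mu$ along $\pm e'$, and at least $1-\mu$ along $e$. Its length is therefore at least $1/2$, and
\begin{equation}\label{GradII}
|\nabla\psi'(z')|\ge\tfrac12-\tfrac1{50}-o(1)\ge\tfrac25>e^{-20t}.
\end{equation}

We claim that $|z'-y|>\rho$ in Case II. If not, then for $x\in\partial B_{16\rho}(y)$ we have
$$Z(x)-Z(z')\ge400\big(16^{1-\epsilon}-(1+\sqrt2)^{1-\epsilon}\big)\rho\ge800\rho.$$
As $\psi+v$ is $2$-Lipschitz, the minimality of $z'$ gives $u(x)-u(z')\ge800\rho-34\rho$. Taking $D=B_{16\rho}(y)$ we find $\omega(u;1/2)\ge766/32>20\gamma$. This is a contradiction.

\vspace{2mm}
{\bf The new ball:}
By \eqref{GradI} and \eqref{GradII}, $|\nabla u(z')|=|\nabla\psi'(z')|>\gamma$. So the equation holds at $z'$, and \eqref{Height} and \eqref{Strict} give
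$$\kappa t/2\le\PP\psi'(z')\le\PP u(z')\le1000\,b(z').$$
Hence $b(z')>h$. The average of $b^p$ over $B_{1/2}(z')$ is at most $2^n(\eta_*t)^p<h^p$. By continuity there is a ball $B'=B_{r'}(z')$ with $\overline{B'}\in\mathcal F$.

Put $t'=Mtr'$, so that $\beta(B')=\eta_*t'$ and $b(z')>\eta_*t'/r'$. By \eqref{ChoiceP},
\begin{equation}\label{tPrime}
t'\le\Big(1+\frac{10^{-4}}n\Big)t\quad\text{always},\qquad t'\le\Big(1-\frac1{4n}\Big)t\quad\text{if }\overline{B'}\text{ is light}.
\end{equation}
In Case II the ball is light, by the claim. Thus $t'\le1$ in both cases. Next,
$$(r')^\alpha[\nabla\psi']_{C^\alpha(B')}\le C(r')^\alpha+Cr'/\rho=o(1).$$
Together with \eqref{GradI} and \eqref{GradII}, this shows that $\psi'$ is flat in $B'$, with a slope $\sigma'\in[1/3,1000]$ that satisfies $\sigma'\ge e^{-20t}$.

Properties (C1) and (C4) are now established. Since $\chi=1$ on $\overline{B'}$ and $\sigma'r'\le1/2$, property (C3) follows from \eqref{Height} and \eqref{Strict}. It remains to check (C2). If the ball is light, then $A(t-t')\ge20t$, so
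$$\sigma'\ge e^{-20t}\ge\gamma e^{At-20t}\ge\gamma e^{At'}.$$
If it is heavy, we are in Case I and $\overline{B'}\subset B_\rho(y)$. Then $A(t'-t)\le t/20$ by \eqref{tPrime}, so $\sigma'\ge e^{t/20}\ge\gamma e^{At'}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{Touch}}]
Take $\eta_0=\eta_*/(2A)$. If the conclusion fails, then $(B,\psi,t)$ is a configuration for $t=\theta/(2A)$. Applying Lemma \ref{Step} $k$ times, we find a point of $B$ where $b>\eta_*M^kt/r$. For large $k$ this is impossible, since $b$ is bounded.
\end{proof}

The exponent $p$ is fixed from now on.

\section{Measure Estimate}
Our first application passes from a bound at one point to a bound on a set of definite measure.

\begin{prop}[{\bf Measure Estimate}]\label{Measure}
There are universal $\delta,\eta_1>0$ such that the following holds. If $0\le u\in\Sg_\gamma(b)$ in $B_2$, $\omega(u)\le\gamma\le1$, $\beta(B_2)\le\eta_1$ and $\inf_{B_{1/4}}u\le1$, then
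$$|\{u\le6\}\cap B_2|\ge\delta.$$
\end{prop}

We touch $u$ with a cone. If the sublevel set were sparse near the contact point, a small correction would make the cone a strict subsolution on that set.

\begin{proof}
Suppose that $F=\{u\le6\}\cap\overline{B_1}$ has measure less than $\delta$. For small $\delta$, the weak type inequality gives $y\in B_{1/4}\setminus F$ with $\MM1_F(y)\le C\delta$ and $\MM(b^p)(y)\le C\eta_1^p$.

Let $z$ minimize $u+8|x-y|$ over $\overline{B_2}$. The minimum is at most $5$, so $u(z)\le5$ and $0<|z-y|\le5/8$. Put $c_0=10^{-3}$ and $r=c_0|z-y|$, and rescale:
$$\tilde u(x)=\frac{u(z+rx)-u(z)}r,\qquad\phi(x)=-\frac{8|z+rx-y|}r.$$
In $\overline{B_1}$ we have $|\nabla\phi|=8$ and $|D^2\phi|\le16c_0$, and $\tilde u-\phi$ is smallest at $0$. By the choice of $y$, the compact set $\tilde F=\{x\in\overline{B_1}:z+rx\in F\}$ has measure at most $C\delta$. Likewise, the rescaled drift satisfies $\beta(B_1)\le C\eta_1$.

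Take $\chi\in C_c^\infty(B_2)$ with $1_{\tilde F}\le\chi\le1$ and $|\operatorname{supp}\chi|\le C\delta$. Solve $\PP w=(18+n\Lambda)\chi$ in $B_2$ with zero boundary data. If $\delta$ is small, then $\|w\|_{C^{1,\alpha}(B_1)}\le c_0/100$ by \eqref{Corrector}. Let
$$\psi=\phi+w-c_0|x|^2.$$
Then $\PP\psi\ge18$ on $\tilde F$. The minimum of $\tilde u-\psi$ over $\overline{B_1}$ is attained at some $z'\in B_{1/4}$, and $\tilde u(z')\le9/4$. Moreover $\psi$ is flat in $B_{1/2}(z')$ with slope in $[7,9]$.

For small $\eta_1$ we may apply Proposition \ref{Touch} in $B_{1/2}(z')$ with $\theta=1$. It gives a point $x$ with $\tilde u(x)\le7$ and $\PP\psi(x)<18$. But $u(z+rx)\le5+7r\le6$, so $x\in\tilde F$. This is a contradiction.
\end{proof}

\section{Doubling Lemma}
We now propagate lower bounds from a ball to a larger one. We begin with small drift, where the usual radial barrier suffices.

\begin{lem}\label{SmallDoubling}
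There is a universal $\eta_2>0$ such that if $0\le u\in\Sg_\gamma(b)$ in $B_4$, $\omega(u;1/2)\le\gamma$ and $\beta(B_4)\le\eta_2$, then
$$\inf_{B_{1/16}}u\le C\Big(\inf_{B_2}u+\gamma\Big).$$
\end{lem}
\begin{proof}
Take $k$ with $\lambda(k+1)>(n-1)\Lambda$. Fix a smooth $\phi$ that equals $|x|^{-k}-3^{-k}$ for $|x|\ge1/32$. Put $\mu=\inf_{B_{1/16}}u/\max\phi$ and $\psi=\mu\phi$. If $\inf_{B_2}u\ge\mu(2^{-k}-3^{-k})$, we are done.

Otherwise $u-\psi$ has a negative minimum at a point $z$, and necessarily $1/16<|z|<3$. In $B_{1/32}(z)$ we have $c\mu\le|\nabla\psi|\le C\mu$, $|D^2\psi|\le C\mu$ and $\PP\psi\ge c\mu$. So there are small universal $r,\theta$ such that $\psi$ is flat in $B_r(z)$ with slope $\sigma\ge c\mu$, and $\PP\psi\ge\theta\sigma/r$ there. For small $\eta_2$, Proposition \ref{Touch} forces $\sigma<2\gamma$. Hence $\mu\le C\gamma$.
\end{proof}

\begin{prop}\label{Doubling}
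If $0\le u\in\Sg_\gamma(b)$ in $B_4$ and $\omega(u;1/2)\le\gamma$, then
$$\inf_{B_{1/4}}u\le e^{C(1+\beta(B_4))}\Big(\inf_{B_2}u+\gamma\Big).$$
\end{prop}

The minimum principle lets us start from a point on a good sphere. We join this point to $B_{1/4}$ by a chain of balls with small drift. The radii must vary along the chain in order to keep its length linear in $\beta(B_4)$.

\begin{proof}
Put $S=1+\beta(B_4)$, $H=1+(\MM(b^p))^{1/p}$, $p_1=n-\frac12$ and $\ell=1+\frac1{4n}$. Since $p_1<p$, the weak type inequality gives $\|H\|_{L^{p_1}(B_4)}\le CS$.

\vspace{2mm}
{\bf Choice of a segment:}
Fix $x_0\in B_2$. Apply Lemma \ref{Spheres} to $H^{p_1}1_{B_4}$ with $J=(1/8,1/4)$. Pick $t\in T$, and let $x$ minimize $u$ on $\partial B_t(x_0)$. Then $u(x)\le u(x_0)+\gamma$. We may assume that $|x|\ge1/4$, since otherwise we are done. H\"older's inequality on dyadic annuli about $x$ gives
$$\int_{B_4}\frac{H(y)^\ell}{|y-x|^{n-1}}\,dy\le CS^\ell\sum_{j\ge-3}2^{-j(1-(n-1)\ell/p_1)}\le CS^\ell,$$
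because $(n-1)\ell<p_1$. Using polar coordinates about $x$, we find a segment $I$ from $x$ to a point $x'\in B_{1/8}$ with $\int_IH^\ell\le CS^\ell$. Let $H^*$ be the one-dimensional maximal function of $H1_I$ on the line through $I$. Since $\ell>1$, we have $\int_IH^*\le CS$.

\vspace{2mm}
{\bf Choice of the radii:}
For $y'\in I$ and $0<r\le1/8$, call $B_r(y')$ \emph{bad} if $r=1/8$ or $\beta(B_r(y'))>\eta_2$. For $y\in I$ let
$$R(y)=\inf\{r+|y-y'|:\ B_r(y')\text{ is bad}\}.$$
This function is $1$-Lipschitz and at most $1/8$. It is positive because $b$ is bounded.

On a bad ball of radius $r$ we have $H\ge c/r$, and such a ball contains a piece of $I$ of length $r$. Hence $H^*(y)\ge c/(r+|y-y'|)$. It follows that $1/R\le CH^*$, and so $\int_I1/R\le CS$.

\vspace{2mm}
{\bf The chain:}
For $y\in I$ let $\mu(y)$ be the infimum of $u$ over $B_{R(y)/128}(y)$. The ball $B_{R(y)/2}(y)$ is not bad, so Lemma \ref{SmallDoubling}, rescaled, applies in it. For $y'\in I$ with $|y'-y|\le R(y)/8$ we get
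$$\mu(y)\le C\Big(\inf_{B_{R(y)/4}(y)}u+\gamma\Big)\le C(\mu(y')+\gamma).$$
Walk from $x'$ to $x$, taking from each point $y$ a step of length $R(y)/8$. Each full step contributes at least $1/9$ to $\int_I1/R$, so there are at most $CS$ steps. Therefore
$$\inf_{B_{1/4}}u\le\mu(x')\le e^{CS}(\mu(x)+\gamma)\le e^{CS}(u(x_0)+2\gamma).\qedhere$$
\end{proof}

\section{Refinement of the Maximum Principle}
So far we have assumed a bound on $\omega$. In this section we derive it from the equation. The result extends Proposition 5.2 of \cite{M}, which treats $b\in L^n$.

\begin{prop}\label{MaxPrinciple}
There is a universal $\eta_3>0$ such that if $u\in\Sg_\gamma(b)$ in a ball $\Omega\subset B_1$, then
$$\omega(u)\le20\gamma\prod_{k:\ \beta_k(b)>\eta_3}e^{C(1+\beta_k(b))}.$$
\end{prop}

We argue from small scales to large ones. A scale with small drift must cost nothing at all, since there are infinitely many of them.

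\begin{proof}
Write $\beta_k=\beta_k(b)$ and $\omega_k=\max\{\omega(u;2^{1-k}),20\gamma\}$. If $\min_{\partial D}u>\min_{\overline D}u$, then $D$ contains a critical point of $u$. So $\omega(u;\varrho)\le\varrho\|D^2u\|_{L^\infty}$, and $\omega_k=20\gamma$ for large $k$. Since $\omega(u)\le\omega_0$, it is enough to prove that
$$\omega_k\le e^{C(1+\beta_k)}\omega_{k+1}\quad\text{always},\qquad\omega_k\le\omega_{k+1}\quad\text{if }\beta_k\le\eta_3.$$

Take an open $D\subset\subset\Omega$ with $2^{-k}<\diam D\le2^{1-k}$. Rescale with $K=1$ and subtract a constant, so that $\diam D=1$ and $u(0)=\min_{\overline D}u=0$ with $0\in\overline D$. We must bound $h=\min_{\partial D}u$, which we may assume is positive. After the rescaling, $\omega(u;1/2)\le\omega_{k+1}$, and $\beta(B)\le C\beta_k$ for balls $B$ of radius between $1$ and $4$.

\vspace{2mm}
{\bf Truncation:}
Let $\Theta$ be smooth and concave, with $0\le\Theta'\le1$, $\Theta(0)=0$ and $\Theta=h/2$ on $[3h/4,\infty)$. Put $v=\Theta(u)$ in $D$ and $v=h/2$ elsewhere. Multiply $b$ by a continuous cutoff that equals $1$ on $\overline D$ and vanishes near $\partial\Omega$. Then $0\le v\in\Sg_\gamma(b)$ in every ball of $\mathbb R^n$, $v(0)=0$, and $v=h/2$ outside $B_1$.

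We also have $\omega(v;1/2)\le\omega_{k+1}$. Indeed, let $D'$ be open with $\mu=\min_{\partial D'}v>\min_{\overline{D'}}v$. Then $D''=D'\cap\{v<\mu\}$ lies in $D$, and $\Theta(u)\ge\mu$ on $\partial D''$. Since $0\le\Theta'\le1$,
$$\min_{\partial D''}u-\min_{\overline{D''}}u\ge\mu-\min_{\overline{D'}}v,$$
and $\diam D''\le\diam D'$.

\vspace{2mm}
{\bf Arbitrary drift:}
Apply Proposition \ref{Doubling} to $v$ in $B_4(y)$, where $|y|=3/2$, with $\omega_{k+1}$ in place of $\gamma$. This gives $h/2\le e^{C(1+\beta_k)}\omega_{k+1}$.

\vspace{2mm}
{\bf Small drift:}
Suppose that $\beta_k\le\eta_3$ and $h>\omega_{k+1}$. Let
$$\psi=\frac h8\Big(x_1+\frac{|x|^2}{1000}\Big).$$
Then $v-\psi$ vanishes at $0$ and is positive in $\overline{B_2}\setminus B_1$. So its minimum over $\overline{B_2}$ is attained at some $z\in B_1$. In $B_1(z)$ the function $\psi$ is flat with slope $\sigma\in[h/9,h/7]$, and $\PP\psi\ge\theta\sigma$ for $\theta=\min\{1,n\lambda/1000\}$.

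Put $\gamma'=\omega_{k+1}/20\ge\gamma$. Then $v\in\Sg_{\gamma'}(b)$, $\omega(v;1/2)\le20\gamma'$ and $\sigma\ge2\gamma'$. For small $\eta_3$ this contradicts Proposition \ref{Touch}.
\end{proof}

\section{Harnack Inequality}
We first combine Proposition \ref{Measure} and Lemma \ref{SmallDoubling} into a growth lemma. The usual covering argument works once we discard the points near which the drift is large.

\begin{lem}[{\bf Growth Lemma}]\label{Growth}
There is a universal $\eta_4>0$ such that the following holds. Let $0\le u\in\Sg_\gamma(b)$ in $B_{12}$, with $\omega(u)\le\gamma$ and $\beta(B_{12})\le\eta_4$. If $|\{u\ge\mu\}\cap B_1|\ge|B_1|/2$, then
$$\mu\le C\Big(\inf_{B_1}u+\gamma\Big).$$
\end{lem}
\begin{proof}
Normalize so that $\inf_{B_1}u+\gamma=1$. Let $F_k=\{u\le N^k\}\cap B_1$, with $N$ large and universal. These sets are nonempty. Let $G=\{y\in B_1:\MM(b^p)(y)\le C\eta_4^p\}$, with $C$ so large that $|B_1\setminus G|\le|B_1|/4$.

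For $y\in G\setminus F_k$ put $d=\operatorname{dist}(y,F_k)\in(0,2)$ and $y'=(1-d/2)y$. Then $B_{d/2}(y')\subset B_d(y)\cap B_1$, and $B_{2d}(y')$ meets $F_k$. Since $y\in G$, both $\beta(B_{4d}(y'))$ and $\beta(B_{d/2}(y'))$ are at most $C\eta_4$.

If $\eta_4$ is small, Lemma \ref{SmallDoubling} gives $\inf_{B_{d/16}(y')}u\le C_1N^k$ with $C_1\ge1$ universal. Take $N=6C_1$ and apply Proposition \ref{Measure} to $u(y'+dx/4)/(C_1N^k)$. We obtain
$$|(F_{k+1}\setminus F_k)\cap B_d(y)|\ge\delta(d/4)^n.$$
By the Vitali lemma, $|G\setminus F_k|\le C|F_{k+1}\setminus F_k|$. Summing over $k<K$ gives $K|G\setminus F_K|\le C|B_1|$. So $|B_1\setminus F_K|<|B_1|/2$ for a universal $K$, and then $\mu\le N^K$.
\end{proof}

\begin{prop}\label{SmoothHarnack}
Let $u\ge0$ in $\Omega=B_{9/10}$, with $\pm u\in\Sg_\gamma(b)$ and $\omega(\pm u)\le\gamma$. Then
$$\sup_{B_{1/2}}u\le e^{C(1+\|b\|_{L^p(\Omega)})}\Big(\inf_{B_{1/2}}u+\gamma\Big).$$
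\end{prop}

The growth lemma is not available in every small ball. We use it only at maximum points of $u$ on good spheres, and show that a large maximum would grow too quickly with the radius.

\begin{proof}
Put $S=1+\|b\|_{L^p(\Omega)}$, $\mu=\inf_{B_{1/2}}u+\gamma$ and $U(t)=\max_{\overline{B_t}}u$. Let $T\subset(1/2,5/8)$ be given by Lemma \ref{Spheres} for $b^p$ and $x_0=0$. For $t\in T$, let $x$ maximize $u$ on $\partial B_t$. Then $u(x)\ge U(t)-2\gamma$, and
\begin{equation}\label{GoodPoint}
\beta(B_d(x))\le CSd^{\,1-(n-1)/p}\qquad\text{for }d\le1/4.
\end{equation}

Let $0<r\le1/100$. Apply Proposition \ref{Doubling}, rescaled, in the balls $B_{4d}(x)$ with $d=2^{j+2}r\le1/16$, $j\ge0$. There are at most $C\log(1/r)$ of them. Since $p>n-1$, their values of $\beta$ add up to at most $CS$ by \eqref{GoodPoint}. A universal number of further applications, in balls of radius $1/4$ centered in $\overline{B_{5/8}}$, takes us to any point of $B_{1/2}$. Thus there are universal $K,C_1$ with
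\begin{equation}\label{Polynomial}
\inf_{B_r(x)}u+\gamma\le r^{-K}e^{C_1S}\mu.
\end{equation}

Suppose that $U(1/2)>e^{C_3S}\mu$, and for $t\in[1/2,5/8]$ set
$$r(t)=\big(C_2e^{C_1S}\mu/U(t)\big)^{1/K}.$$
Here $C_2$ and then $C_3$ are chosen large. For $t\in T$ and $r=r(t)$ we then have $r\le1/100$, and $\beta(B_{12r}(x))\le\eta_4$ by \eqref{GoodPoint}.

If $u\ge U(t)/2$ on half of $B_r(x)$, then Lemma \ref{Growth} and \eqref{Polynomial} give $U(t)\le CU(t)/C_2$, which is false. Hence the function $U(t+12r)-u$, which is nonnegative in $B_{12r}(x)$, is at least $U(t)/2$ on half of $B_r(x)$. Lemma \ref{Growth} now gives
$$U(t)/2\le C\big(U(t+12r)-U(t)+3\gamma\big).$$
Since $\gamma\le e^{-C_3}U(t)$, we conclude that
$$U(t+12r(t))\ge(1+c)U(t)\qquad\text{for all }t\in T.$$

The function $U$ is nondecreasing. So for $j\ge0$ the set
$$\{t\in T:\ (1+c)^j\le U(t)/U(1/2)<(1+c)^{j+1}\}$$
has diameter at most $12\,r(1/2)(1+c)^{-j/K}$. Summing over $j$ gives $1/16\le|T|\le Cr(1/2)$. This is a contradiction if $C_3$ is large.
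\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{General}}]
Let $\eta=\frac12\min\{\eta_3,\eta_4\}$ and $\Omega=B_{9/10}$. Here $b$ is again the vector drift of $L$. We may assume that $\sup_k\beta_k(f)<\infty$.

\vspace{2mm}
{\bf Approximation:}
Fix $\gamma_1>\gamma+2\eta^{-1}\sup_k\beta_k(f)$. Put $b_0=|b|+|f|/\gamma_1$ and $Q(X)=\max\{\PP(X),\PP(-X),0\}$. The equation gives
$$Q(D^2u)\le b_0|\nabla u|\qquad\text{a.e. in }\{|\nabla u|>\gamma_1\}.$$
Let $u_j$ be mollifications of $u$. Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,2\gamma_1]$ and to $1$ on $[3\gamma_1,\infty)$. On $\overline\Omega$ set
$$b_j=\zeta(|\nabla u_j|)\,Q(D^2u_j)/|\nabla u_j|\qquad(j\ge1).$$
Then $b_j$ is continuous, $\pm u_j\in\Sg_{3\gamma_1}(b_j)$, and $\limsup b_j\le b_0$ almost everywhere.

The $b_j$ are dominated by $C\gamma_1^{-1}\MM(|D^2u|1_{B_{19/20}})\in L^{n,q_0}$. Since $q_0<\infty$, dominated convergence gives $(b_j-b_0)^+\to0$ in $L^{n,q_0}(\Omega)$. As $p<n$, every $g$ satisfies
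\begin{equation}\label{Weak}
\sup_k\beta_k(g)\le C\|g\|_{n,\infty}.
\end{equation}
Hence, for large $j$, we have $\beta_k(b_j)\le\beta_k(b)+\eta$ for all $k$. In particular
\begin{equation}\label{Count}
\sum_{k:\ \beta_k(b_j)>2\eta}\big(1+\beta_k(b_j)\big)\le C\Sigma(b).
\end{equation}
We also have $\|b_j\|_{L^p(\Omega)}\le\|b\|_{L^p(B_1)}+C$. By Proposition \ref{MaxPrinciple},
$$\omega(\pm u_j)\le\Gamma_1:=60e^{C\Sigma(b)}\gamma_1.$$

\vspace{2mm}
{\bf Proof of (1):}
Apply Proposition \ref{SmoothHarnack} to $u_j$ with $\Gamma_1$ in place of $\gamma$. Note that $\|b\|_{L^p(B_1)}\le C\beta_0(b)\le C(1+\Sigma(b))$. Let $j\to\infty$, and then let $\gamma_1$ decrease to its lower bound.

\vspace{2mm}
{\bf Proof of (2):}
Fix $x_0\in B_{1/2}$. Let $r_i=2^{-2-4i}$, and let $O_i$ be the oscillation of $u_j$ in $B_{r_i}(x_0)$. Suppose that $\beta_{2+4i}(b_j)\le2\eta$. One of the functions $u_j-\inf u_j$ and $\sup u_j-u_j$, with extrema taken over $B_{r_i}(x_0)$, is at least $O_i/2$ on half of $B_{r_i/12}(x_0)$. So Lemma \ref{Growth} gives
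$$O_{i+1}\le(1-c)O_i+\Gamma_1r_i,$$
where we may assume $c\le1/2$. Thus the nonincreasing sequence $O_i+4\Gamma_1r_i$ drops by the factor $1-c$ at each such index. By \eqref{Count} there are at most $C\Sigma(b)$ other indices. Therefore
$$O_i\le Ce^{C\Sigma(b)}r_i^{\alpha_0}\big(\|u\|_{L^\infty(B_1)}+\Gamma_1\big)$$
with $\alpha_0$ universal. We pass to the limit as before.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
By Theorem \ref{General} and \eqref{Weak}, it suffices to show that $\Sigma(b)\le C_q\|b\|_{n,q}^q$. Let $c_i=2^{-i}b^*(|B_{2^{-i}}|)$. Since $b^*$ is nonincreasing, $\sum_ic_i^q\le C_q\|b\|_{n,q}^q$. The integral of $|b|^p$ over a set of measure $s$ is at most $\int_0^s(b^*)^p$, so
$$\beta_k(b)\le C\sum_{i>k}2^{-(i-k)(n/p-1)}c_i.$$
Young's inequality for sequences now gives
$$\Sigma(b)\le\eta^{1-q}\sum_k\beta_k(b)^q\le C_q\|b\|_{n,q}^q.\qedhere$$
\end{proof}

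\section{Examples}\label{Examples}
We finish by proving the optimality statements from the introduction. In all the examples $f=0$ and $b$ is bounded. In the first three, $a^{ij}=\lambda\delta^{ij}$.

\vspace{2mm}
{\bf The first exponential:}
The function $u=e^{Kx_1}$ solves $Lu=0$ with $b=-\lambda Ke_1$. Its supremum over $B_{1/2}$ is $e^K$ times its infimum, while $\|b\|_{L^p}=CK$.

\vspace{2mm}
{\bf The second exponential:}
Let $\gamma>0$, let $\delta>0$ be small, and let $u=\gamma(\delta^2+|x|^2)^{-1/2}$. Then $|\Delta u|\le C|\nabla u|/|x|$, and $|\nabla u|>\gamma$ only if $|x|>\delta^3$. So $L_\gamma u=0$ for a drift with
$$|b|\le C|x|^{-1}1_{\{|x|>\delta^3\}}.$$
The norms $\|b\|_{L^p}$ and $\|b\|_{n,\infty}$ are bounded independently of $\delta$. Both $\|b\|_{n,q}^q$ and $\Sigma(b)$ are at most $C_q\log(1/\delta)$. On the other hand,
$$\inf_{B_{1/2}}u\le2\gamma,\qquad\sup_{B_{1/2}}u=\gamma/\delta.$$
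Hence the last exponential in \eqref{MainIneq} cannot be replaced by $e^{o(\|b\|_{n,q}^q)}$, and no estimate in terms of $\|b\|_{n,\infty}$ is possible.

\vspace{2mm}
{\bf Exponents $s<n-1$:}
Write $x=(x',x_n)$ and let $u=|x'|^2+\delta(2+x_n)$. A related example appears in \cite{Bo}. Then $Lu=0$ with $b=-2\lambda(n-1)\nabla u/|\nabla u|^2$. Since $|b|\le C/|x'|$, the norm $\|b\|_{L^s}$ stays bounded as $\delta\to0$. The ratio of $\sup_{B_{1/2}}u$ to $\inf_{B_{1/2}}u$ tends to infinity.

\vspace{2mm}
{\bf Exponents $n-1\le s<n\Lambda/(\Lambda+(n-1)\lambda)$:}
We use a periodic version of Pucci's radial example. Choose $\tau$ with $0<\tau<1-(n-1)\lambda/\Lambda$ and $s<n/(2-\tau)$, and let $\phi(y)=(\delta^2+|y|^2)^{\tau/2}$. Constants may now depend on $\tau$. Computing the eigenvalues of $D^2\phi$ gives $\PP\phi\le C\delta^{\tau-2}$ everywhere, and $\PP\phi\le-c$ for $N\delta\le|y|\le\sqrt n$ if $N$ is a large constant.

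Let $0\le\chi\le1$ be smooth and $\mathbb Z^n$-periodic, equal to $1$ within distance $N\delta$ of $\mathbb Z^n$ and to $0$ beyond distance $2N\delta$. For a suitable constant $C_0$ and $\mu_0=C\delta^{\tau-2}$, we have
\begin{equation}\label{CellSuper}
\PP\big(e_1\otimes e_1+C_0D^2\phi(y-k)\big)\le\mu_0\chi(y)
\end{equation}
whenever $k$ is a lattice point nearest to $y$.

For each $\mu$ there are a unique constant $H(\mu)$ and a periodic $\xi\in C^2$ solving the cell problem
$$\PP(e_1\otimes e_1+D^2\xi)=\mu\chi+H(\mu)$$
(see \cite{Ev}, and \cite{CC} for the regularity). By the maximum principle $H$ is Lipschitz, and $H(0)=\lambda$. Evaluating at a maximum point of $\xi-C_0\min_k\phi(\cdot-k)$ and using \eqref{CellSuper} shows that $H(\mu_0)\le0$. We fix $\mu\in(0,\mu_0]$ with $H(\mu)=0$.

Given $K$, let $u=e^{Kx_1}\big(1+K^2h^2\xi(x/h)\big)$. As $h\to0$, uniformly in $B_1$,
$$u\to e^{Kx_1},\qquad\nabla u\to Ke^{Kx_1}e_1,\qquad\PP u=K^2e^{Kx_1}\mu\chi(x/h)+O(h).$$
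Choose $a^{ij}$ with $a^{ij}u_{ij}=\PP u$, and let $b=-(\PP u)\nabla u/|\nabla u|^2$. Then $Lu=0$ and
$$\|b\|_{L^s(B_1)}\le CK\delta^{\tau-2+n/s}+O(h).$$
Taking $\delta$ and then $h$ small, we get $\|b\|_{L^s}\le1$ and $\sup_{B_{1/2}}u\ge\frac12e^K\inf_{B_{1/2}}u$. Since $K$ is arbitrary, this completes the proof of \eqref{Necessary}.

\end{document}
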